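\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Collapsed Dehn Fillings and Einstein Metrics on 4-Manifolds with Asymptotically Hyperbolic Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that certain complements of tori in closed 4-manifolds carry no cusped asymptotically hyperbolic Einstein metric. We fill in the cusps with bounded curvature and arbitrarily small volume, so that the Gauss-Bonnet formula and LeBrun's curvature estimate pass directly from the closed manifold to the cusped one. No equation has to be solved on a noncompact manifold. The same argument improves the constant in the theorem from $1/3$ to $1/6$.
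\end{abstract}

\section{Introduction}
An Einstein metric is a Riemannian metric whose trace-free Ricci tensor $Ric^\circ$ vanishes. In dimension four, the basic obstruction to such metrics comes from the Gauss-Bonnet and signature theorems \cite{Besse}. For every metric on a closed oriented 4-manifold $M$ they give
\begin{equation}\label{GaussBonnet}
    2\chi(M)+3\sigma(M)=\frac{1}{4\pi^2}\int_M\left(\frac{s^2}{24}+2|W^+|^2-\frac{|Ric^\circ|^2}{2}\right)dvol,
\end{equation}
where $s$ is the scalar curvature and $W^+$ is the self-dual Weyl curvature, viewed as an endomorphism of $\Lambda^+$. For an Einstein metric the right side is nonnegative, which is the Hitchin-Thorpe inequality. LeBrun \cite{LeBrun96,LeBrun01} found finer obstructions by using the Seiberg-Witten equations to bound the right side from below. Ishida, Matsuo and Nakamura \cite{IMN} extended these obstructions by means of Nakamura's $Pin^-(2)$ monopole invariants \cite{Nakamura}.

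We consider the corresponding question for manifolds with cusps. Let $\overline X$ be a closed connected oriented 4-manifold, let $L\subset\overline X$ be a nonempty finite union of disjoint smoothly embedded 2-tori of self-intersection 0, and put $X=\overline X-L$. As in \cite[Section 2]{Xu}, a tubular neighborhood $D^2\times T^2$ of a component of $L$ identifies the corresponding end of $X$ with $T^3\times[0,\infty)$, where $T^3=\partial D^2\times T^2$. A metric $g$ on $X$ is \emph{asymptotically hyperbolic} if each end has a model
\begin{equation*}
    g_{hyp}=dt^2+e^{-2t}g_{T^3},
\end{equation*}
with $g_{T^3}$ an arbitrary flat metric, such that $g-g_{hyp}$ and its first two covariant derivatives tend uniformly to 0 as $t\to\infty$. Norms and derivatives are taken with respect to $g_{hyp}$. Such a metric is complete, with finite volume and bounded curvature.

Einstein metrics with ends of this kind include hyperbolic metrics with torus cusps and Anderson's partial Dehn fillings of them \cite{Anderson06}. Dai and Wei \cite{DaiWei} showed that the Hitchin-Thorpe inequality still holds for them. Xu \cite[Theorem 1.2]{Xu} then found a gauge theoretic obstruction, which is the following theorem with $\frac13$ in place of $\frac16$.

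\begin{theorem}\label{MainTheorem}
Let $\overline X=X_1\#X_2$, where $X_1$ is a closed symplectic 4-manifold with $b^+(X_1)\ge2$ and
\begin{equation*}
    X_2=(S^1\times Y_1)\#\cdots\#(S^1\times Y_k)\#(S^2\times\Sigma_1)\#\cdots\#(S^2\times\Sigma_\ell),\qquad k,\ell\ge0,
\end{equation*}
for closed oriented 3-manifolds $Y_i$ and closed oriented surfaces $\Sigma_i$ of positive genus. Suppose that
\begin{equation}\label{Hypothesis}
    2-\chi(X_2)\ge\frac16\bigl(2\chi(X_1)+3\sigma(X_1)\bigr).
\end{equation}
Then, for every $L$ as above, there is no asymptotically hyperbolic Einstein metric on $\overline X-L$.
\end{theorem}

\begin{remark}
Positive genus is also the convention of \cite[Section 6.1]{Xu}. The number
\begin{equation*}
    2-\chi(X_2)=2k+\sum_i\bigl(4\,\mathrm{genus}(\Sigma_i)-2\bigr)
\end{equation*}
is nonnegative, so Xu's hypothesis $2-\chi(X_2)\ge\frac13(2\chi(X_1)+3\sigma(X_1))$ implies \eqref{Hypothesis}, whatever the sign of its right side. Thus Theorem \ref{MainTheorem} contains Xu's theorem. The constant $\frac16$ is the one obtained for the closed manifold $\overline X$ in \cite{IMN}.
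\end{remark}

For a concrete comparison, take the family used in \cite{Xu}. Baykur and Hamada \cite{BaykurHamada} constructed symplectic manifolds $Z_n$ homeomorphic to $\#^{2n+1}(S^2\times S^2)$ for $n\ge5$. If $\Sigma$ has genus $\gamma$, then Theorem \ref{MainTheorem} applies to $Z_n\#(S^2\times\Sigma)$ when $\gamma\ge(2n+5)/6$, whereas \cite{Xu} requires $\gamma\ge(4n+7)/6$. The strict Hitchin-Thorpe inequality holds as long as $\gamma\le n+1$.

Xu's proof follows Biquard \cite{Biquard} and Di Cerbo \cite{DiCerbo}. It approximates $g$ by metrics on $\overline X$ with scalar curvature bounded below, and shows that monopoles for these metrics converge to a monopole on $X$. This uses the $L^2$ cohomology of $X$, uniform Poincar\'e inequalities for functions and 1-forms, adjunction inequalities, and an elliptic bootstrap. The conclusion is then drawn from the noncompact estimates of Di Cerbo and Dai-Wei.

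A different choice of approximating metrics removes all of these steps. Far down a cusp the meridian of $L$ is short, and capping it off there creates large curvature. We first let the meridian grow back to unit size while the other two circles keep shrinking, and only then cap it off. One direction expands and two contract, so the volume added is tiny and the whole curvature tensor stays bounded. Consequently curvature integrals on $X$ are limits of curvature integrals on $\overline X$, and the only limits we take are limits of real numbers. This is carried out in Section \ref{Metrics}. Section \ref{SeibergWitten} applies it to \eqref{GaussBonnet} and to LeBrun's estimate, whose proof we include. Section \ref{Pin} supplies the monopoles, from the same theorems of Taubes and Nakamura that are used in \cite{Xu}.

The filling is an explicit instance of collapse with bounded curvature in the sense of Gromov and Cheeger-Gromov \cite{Gromov,CheegerGromov}; see \cite{Anderson02} for similar sequences on 3-manifolds. Dehn filling, along slopes that tend to infinity, is also a known way to reduce cusped problems to closed ones in dimension three \cite{AST}. The estimate on the closed manifold is due to LeBrun \cite{LeBrun01}, and to Ishida-Matsuo-Nakamura \cite{IMN} in the $Pin^-(2)$ case. Our contribution is to combine these ideas along the fixed slope that recovers $\overline X$.

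\section{Approximating Metrics with Bounded Curvature}\label{Metrics}
Let $g$ be an asymptotically hyperbolic metric on $X=\overline X-L$. On each end we use angular coordinates $(\theta,x,y)$ on $T^3$, where $\theta$ is the angle on $\partial D^2$ and $x,y$ are the angles on $T^2$.

We may assume that $g_{T^3}$ has constant coefficients in these coordinates. Indeed, a flat 3-torus is isometric to a quotient of $\mathbb R^3$ by a lattice, so $F^*g_{T^3}$ has constant coefficients for some diffeomorphism $F$ of $T^3$. Every diffeomorphism of $T^3$ is isotopic to a linear one \cite{Waldhausen}, so after composing with a linear map we can take $F$ isotopic to the identity. Then $F\times\mathrm{id}$ on $T^3\times[1,\infty)$ extends to a diffeomorphism of $X$, and we replace $g$ by its pullback.

Let $K_j\subset X$ be the compact set obtained by removing $\{t>j\}$ from every end.

\begin{proposition}\label{Filling}
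There are a constant $C$ and smooth metrics $g_j$ on $\overline X$, for integers $j\ge2$, such that
\begin{equation*}
    g_j=g\ \text{ on }K_j,\qquad |Rm_{g_j}|\le C,\qquad Vol(\overline X-K_j,g_j)\le Ce^{-3j}.
\end{equation*}
\end{proposition}

\begin{proof}
We treat each end separately. Put
\begin{align*}
    g_j^{neck}&=dt^2+e^{2(t-2j)}d\theta^2+e^{-2t}(dx^2+dy^2),\\
    g_j^{cap}&=dt^2+(2j+2-t)^2d\theta^2+e^{-4j}(dx^2+dy^2).
\end{align*}
Choose a smooth function $\beta:\mathbb R\to[0,1]$ equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$, and define
\begin{equation*}
    g_j=\begin{cases}
        \bigl(1-\beta(t-j)\bigr)\,g+\beta(t-j)\,g_j^{neck}, & t\le 2j,\\[3pt]
        \bigl(1-\beta(t-2j)\bigr)\,g_j^{neck}+\beta(t-2j)\,g_j^{cap}, & 2j\le t<2j+2.
    \end{cases}
\end{equation*}
In terms of $r=2j+2-t$, this metric is $dr^2+r^2d\theta^2+e^{-4j}(dx^2+dy^2)$ for $r\le1$. It therefore extends smoothly over a 2-torus at $r=0$, where the $\theta$-circles close up. A radial reparametrization of $\{t>j\}$ identifies the resulting closed manifold with $\overline X$.

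Divide the region $t\ge j$ into the pieces $P_n=\{n\le t\le n+1\}$, for integers $j\le n<2j$, and $P_{2j}=\{2j\le t\le2j+2\}$. On $P_n$ use the local coordinates
\begin{equation*}
    \tau=t-n,\qquad u=e^{n-2j}\theta,\qquad v=e^{-n}x,\qquad w=e^{-n}y.
\end{equation*}
For all $n$ and $j$, these turn $g_j^{neck}$ into the same metric
\begin{equation*}
    p=d\tau^2+e^{2\tau}du^2+e^{-2\tau}(dv^2+dw^2).
\end{equation*}
There are three cases.
\begin{enumerate}
    \item If $n=j$, all three angles are scaled by $e^{-j}$. Hence $g_{hyp}$ becomes $d\tau^2+e^{-2\tau}G$, where $G$ is a constant coefficient metric in $(u,v,w)$ that does not depend on $j$. By the asymptotic condition, the coefficients of $g$ on $0\le\tau\le1$ are bounded in $C^2$ and positive definite, both uniformly in $j$. The same is then true of $g_j=(1-\beta(\tau))g+\beta(\tau)p$.
    \item If $j<n<2j$, then $g_j=p$ on $0\le\tau\le1$.
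    \item If $n=2j$, then $u=\theta$ and
    \begin{equation*}
        g_j=(1-\beta(\tau))\,p+\beta(\tau)\bigl(d\tau^2+(2-\tau)^2du^2+dv^2+dw^2\bigr).
    \end{equation*}
    This expression does not depend on $j$, and it is flat for $1\le\tau\le2$.
\end{enumerate}
In every case the curvature of $g_j$, and its volume density in the coordinates $(\tau,u,v,w)$, are bounded independently of $n$ and $j$. Since $du\,dv\,dw=e^{-n-2j}\,d\theta\,dx\,dy$, the volume of $P_n$ is at most a fixed multiple of $e^{-n-2j}$. Summing over $n\ge j$ gives the volume bound. On $K_j$ the curvature is that of $g$, which is bounded.
\end{proof}

\begin{corollary}\label{Transfer}
Let $Q$ be a continuous $SO(4)$-invariant function of the curvature tensor. Then
\begin{equation*}
    \lim_{j\to\infty}\int_{\overline X}Q(Rm_{g_j})\,dvol_{g_j}=\int_XQ(Rm_g)\,dvol_g.
\end{equation*}
\end{corollary}

\begin{proof}
The contributions of $K_j$ to the two integrals agree. Outside $K_j$, both integrands are uniformly bounded and both volumes tend to 0.
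\end{proof}

\section{The Seiberg-Witten Equations and Curvature Estimates}\label{SeibergWitten}
We write the Seiberg-Witten equations as in \cite{LeBrun01},
\begin{equation*}
    D_A\phi=0,\qquad F_A^+=iq(\phi).
\end{equation*}
Here $A$ is a unitary connection on the determinant line bundle, and the quadratic map $q:S^+\to\Lambda^+$ satisfies $|q(\phi)|^2=|\phi|^4/8$. For a real number $c$, consider the following condition on $\overline X$.
\begin{itemize}
    \item[$(*_c)$] There are a covering $\pi:\widetilde X\to\overline X$ of finite degree $m$ and a $spin^c$ structure $\mathfrak s$ on $\widetilde X$ with $c_1^2(\mathfrak s)=mc$ such that, for every metric $h$ on $\overline X$, the Seiberg-Witten equations for $(\mathfrak s,\pi^*h)$ have a solution.
\end{itemize}
Reducible solutions are allowed. In this section we prove the following obstruction.

\begin{theorem}\label{Obstruction}
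If $\overline X$ satisfies $(*_c)$ and $\overline X-L$ carries an asymptotically hyperbolic Einstein metric, then
\begin{equation*}
    2\chi(\overline X)+3\sigma(\overline X)>\frac23\,c.
\end{equation*}
\end{theorem}

We need one estimate on the closed manifold. It is LeBrun's \cite{LeBrun01}, as is the use of conformally rescaled equations in its proof \cite{LeBrun09}.

\begin{lemma}[LeBrun]\label{Weyl}
If $\overline X$ satisfies $(*_c)$, then every metric $h$ on $\overline X$ satisfies
\begin{equation*}
    \int_{\overline X}\bigl(|s|+\sqrt6\,|W^+|\bigr)^2dvol_h\ge72\pi^2c.
\end{equation*}
\end{lemma}

\begin{proof}
Let $f$ be a smooth positive function on $\overline X$ with $f^2\ge\frac23(|s|+\sqrt6|W^+|)$. We pull back $f$ and $h$, and work on $\widetilde X$. By the conformal covariance of the Dirac operator, a solution $(A,\hat\phi)$ for the metric $f^{-2}h$ gives a solution $(A,\phi)=(A,f^{-3/2}\hat\phi)$ of
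\begin{equation*}
    D_A\phi=0,\qquad F_A^+=ifq(\phi)
\end{equation*}
for the metric $h$. The Weitzenb\"ock formula for $D_A$ then reads $4\nabla_A^*\nabla_A\phi+s\phi+f|\phi|^2\phi=0$. Pairing with $|\phi|^2\phi$ and integrating, we obtain
\begin{equation*}
    \int\Bigl(4|\phi|^2|\nabla_A\phi|^2+2\bigl|d|\phi|^2\bigr|^2+s|\phi|^4+f|\phi|^6\Bigr)=0.
\end{equation*}
The self-dual form $\omega=\sqrt8\,q(\phi)$ satisfies $|\omega|=|\phi|^2$ and $|\nabla\omega|\le2|\phi||\nabla_A\phi|$. Therefore
\begin{equation}\label{SpinorEstimate}
    \int\bigl(|\nabla\omega|^2+s|\omega|^2+f|\omega|^3\bigr)\le0.
\end{equation}
On self-dual forms we have $(d+d^*)^2=\nabla^*\nabla-2W^++\frac s3$. Since $W^+$ is trace-free on a bundle of rank 3, its eigenvalues have absolute value at most $\sqrt{2/3}\,|W^+|$. It follows that
\begin{equation}\label{FormEstimate}
    \int|\nabla\omega|^2\ge-\int\Bigl(\frac s3+\frac{2\sqrt6}{3}|W^+|\Bigr)|\omega|^2.
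\end{equation}
By the choice of $f$, \eqref{SpinorEstimate} and \eqref{FormEstimate} give $\int f|\omega|^3\le\int f^2|\omega|^2$. The arithmetic-geometric mean inequality $f^2|\omega|^2\le\frac23f|\omega|^3+\frac13f^4$ then yields $\int f^2|\omega|^2\le\int f^4$. By the Chern-Weil formula,
\begin{equation*}
    32\pi^2mc=8\int_{\widetilde X}\bigl(|F_A^+|^2-|F_A^-|^2\bigr)\le\int_{\widetilde X}f^2|\omega|^2\le m\int_{\overline X}f^4.
\end{equation*}
Now let $f^2$ tend uniformly to the continuous function $\frac23(|s|+\sqrt6|W^+|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Obstruction}]
Let $g$ be the Einstein metric on $X=\overline X-L$. Apply \eqref{GaussBonnet} and Lemma \ref{Weyl} to the metrics $g_j$, and let $j\to\infty$. Since $Ric_g^\circ=0$, Corollary \ref{Transfer} gives
\begin{align}
    \int_X\Bigl(\frac{s^2}{24}+2|W^+|^2\Bigr)dvol_g&=4\pi^2\bigl(2\chi(\overline X)+3\sigma(\overline X)\bigr),\label{CuspedGB}\\
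    \int_X\bigl(|s|+\sqrt6\,|W^+|\bigr)^2dvol_g&\ge72\pi^2c.\notag
\end{align}
The two integrands are related by the identity
\begin{equation*}
    27\Bigl(\frac{s^2}{24}+2|W^+|^2\Bigr)=\bigl(|s|+\sqrt6\,|W^+|\bigr)^2+\frac18\bigl(|s|-8\sqrt6\,|W^+|\bigr)^2.
\end{equation*}
The last term is positive far down a cusp, where $s\to-12$ and $|W^+|\to0$. Integrating over $X$, we get $108\pi^2(2\chi(\overline X)+3\sigma(\overline X))>72\pi^2c$.
\end{proof}

\begin{remark}
We have $\chi(X)=\chi(\overline X)$ and $\sigma(X)=\sigma(\overline X)$, and \eqref{CuspedGB} does not depend on $(*_c)$. Applied to both orientations, it recovers the inequality of Dai-Wei for $T^3$ cusps.
\end{remark}

\section{$Pin^-(2)$ Monopoles and the Main Theorem}\label{Pin}
It remains to verify $(*_c)$ for $X_1\#X_2$. We quote two nonvanishing theorems for closed manifolds.

\begin{theorem}[Taubes \cite{Taubes}]\label{TaubesTheorem}
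If $X_1$ is a closed symplectic 4-manifold with $b^+(X_1)\ge2$, then its canonical $spin^c$ structure $\mathfrak s_1$ has Seiberg-Witten invariant $\pm1$.
\end{theorem}

Here $c_1^2(\mathfrak s_1)=2\chi(X_1)+3\sigma(X_1)$, so the moduli space has formal dimension 0.

The $Pin^-(2)$ monopole equations on a closed 4-manifold $M$ depend on a double cover $\pi:\widetilde M\to M$, with associated local system $l$, and on a $spin^{c-}$ structure $\mathfrak t$. The latter has an Euler class $\tilde c_1(\mathfrak t)\in H^2(M;l)$. We use two basic properties of these equations \cite[Sections 2(i), 2(ii), 2(v)]{Nakamura}; see also \cite[Section 2.2]{IMN}.
\begin{enumerate}
    \item[(a)] If $b^+(M;l)\ge2$ and the $Pin^-(2)$ monopole invariant of $\mathfrak t$ is nonzero, then the unperturbed equations have a solution for every metric on $M$.
    \item[(b)] The structure $\mathfrak t$ induces a $spin^c$ structure $\mathfrak s$ on $\widetilde M$ with $c_1(\mathfrak s)=\pi^*\tilde c_1(\mathfrak t)$. A $Pin^-(2)$ monopole for a metric $h$ lifts to a solution of the Seiberg-Witten equations for $(\mathfrak s,\pi^*h)$.
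\end{enumerate}

\begin{theorem}[Nakamura {\cite[Theorem 1.7]{Nakamura}}]\label{NakamuraTheorem}
Let $X_1$ be a closed connected oriented 4-manifold with $b^+(X_1)\ge2$. Suppose that the $spin^c$ structure $\mathfrak s_1$ has formal dimension 0 and odd Seiberg-Witten invariant. Let $X_2$ be as in Theorem \ref{MainTheorem}, with $k+\ell\ge1$. Then $X_2$ has a double cover with $b^+(X_2;l)=0$, and a $spin^{c-}$ structure $\mathfrak t_2$ with torsion Euler class, such that $\mathfrak s_1\#\mathfrak t_2$ has nonzero $Pin^-(2)$ monopole invariant. Here the double cover is extended trivially over $X_1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Put $c=2\chi(X_1)+3\sigma(X_1)$. If $k=\ell=0$, then $\overline X=X_1$, and $(*_c)$ holds with $m=1$ by Theorem \ref{TaubesTheorem}. Otherwise, Theorems \ref{TaubesTheorem} and \ref{NakamuraTheorem} provide a $spin^{c-}$ structure $\mathfrak t=\mathfrak s_1\#\mathfrak t_2$ on $\overline X$ with nonzero invariant. It satisfies $\tilde c_1(\mathfrak t)^2=c$, and $b^+(\overline X;l)=b^+(X_1)\ge2$. By (a) and (b), $(*_c)$ holds with $m=2$.

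Since $\sigma(X_2)=0$, hypothesis \eqref{Hypothesis} gives
\begin{equation*}
    2\chi(\overline X)+3\sigma(\overline X)=c-2\bigl(2-\chi(X_2)\bigr)\le\frac23\,c.
\end{equation*}
By Theorem \ref{Obstruction}, $\overline X-L$ carries no asymptotically hyperbolic Einstein metric.
\end{proof}

\begin{remark}
With Xu's constant $\frac13$, no decay of $g-g_{hyp}$ is needed. Suppose only that the Einstein metric $g$ is uniformly equivalent to $g_{hyp}$ on each end, and that its first two $g_{hyp}$-covariant derivatives are bounded. Section \ref{Metrics} applies unchanged, and the proof of Theorem \ref{Obstruction} gives $2\chi(\overline X)+3\sigma(\overline X)\ge\frac23c$. Moreover $s\ne0$, because a complete noncompact Ricci-flat manifold has infinite volume \cite{Yau}. So $2\chi(\overline X)+3\sigma(\overline X)>0$ by \eqref{CuspedGB}. These two inequalities contradict Xu's hypothesis, which says that $2\chi(\overline X)+3\sigma(\overline X)\le\frac13c$.
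\end{remark}

\end{document}
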